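# Uniqueness of the critical fiber length for finitary random interlacements, and the threshold in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitary random interlacements on $\mathbb Z^d$ with intensity $u$ are conjectured to have a unique critical fiber length. This was known for large $u$. We prove it for every $u>0$ when $d$ is large, and for all small $u$ in every dimension $d\ge4$. In dimension three we prove that $\sqrt T\,u_*(T)$ converges to the threshold of a Poisson cloud of Brownian paths. This settles the remaining case of a conjecture of Cai and Zhang.

## 1. Introduction

Let $d\ge3$ and $u,T>0$. In Bowen's finitary random interlacements $\mathcal{FI}^{u,T}$ [4], each site of $\mathbb Z^d$ starts a Poisson number, with mean $2du/(T+1)$, of independent simple random walks. Each walk is killed with probability $1/(T+1)$ before each step. The model *percolates* if the traversed edges contain an infinite cluster.

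The model is increasing in $u$, so it has a critical intensity $u_*(T)$. Increasing $T$ makes the walks longer but fewer. Put
$$T_c^-(u)=\sup\{T_0:\text{no percolation for any }T<T_0\},\qquad T_c^+(u)=\inf\{T_0:\text{percolation for all }T>T_0\}.$$
Procaccia, Ye and Zhang [15] proved that $0<T_c^-\le T_c^+<\infty$ and conjectured that $T_c^-=T_c^+$.

### Previous results

- Cai and Zhang [7] proved that $0<u_*(T)<\infty$ and that the model is stochastically increasing in $T\in(0,1]$. They deduced that $T_c^-=T_c^+$ for all sufficiently large $u$. To my knowledge this is the only range in which uniqueness was known. The problem is listed as open in [3].
- Stochastic monotonicity fails in general. For $d=3,4$ the density of open edges is strictly decreasing for large $T$ [6].
- The function $u_*$ is continuous [5].
- Cai and Zhang [8] showed that, as $T\to\infty$, $u_*(T)$ has order $T^{-1/2}$ for $d=3$, $T^{-1}\log T$ for $d=4$, and $T^{-1}$ for $d\ge5$. Their Conjecture 1 states that the ratios converge.
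- Bi, Cai, Li, Ráth and Zhang [3] proved that conjecture for $d\ge4$. For $d=3$ they announce work in progress that bounds the prefactor between two Brownian thresholds, which they describe as plausibly equal.

Asymptotics for $u_*$ do not rule out small oscillations, so they do not give uniqueness of the critical length.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is $M<\infty$ such that, for every $d\ge4$, the function
$$T\mapsto (T+1)^{1-\varepsilon}u_*(T)$$
is non-increasing on $\{T>0: d+T\ge M\}$. In particular, $u_*$ is strictly decreasing there.

**Corollary 2.** There is an absolute constant $M$ such that $T_c^-(u)=T_c^+(u)$ in each of the following cases:

1. $d\ge M$ and $u>0$ is arbitrary;
2. $d\ge4$ and $0<u<1/(4dM)$.

For $d=4$, Theorem 1 holds in a range where stochastic monotonicity is false.

For the second theorem, start Brownian motions in $\mathbb R^3$ from a Poisson process of intensity $6v$. Give them covariance $I/3$ per unit time and independent exponential lifetimes of mean one. Let $v_B$ be the critical value of $v$ for the existence of an unbounded cluster of intersecting paths. A version with fixed lifetimes is studied in [9].

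**Theorem 3.** For $d=3$,
$$\lim_{T\to\infty}\sqrt T\,u_*(T)=v_B\in(0,\infty).$$
Consequently $T_c^-(u)\sim T_c^+(u)\sim (v_B/u)^2$ as $u\to0$.

The uniqueness conjecture is not completely resolved here. Together with [7], Corollary 2 proves it for $d\ge4$ outside a compact set of pairs $(d,u)$, and $M$ is not explicit. For $d=3$ and small $u$ we obtain only $T_c^+/T_c^-\to1$.

Theorem 1 is proved by comparing derivatives in $u$ and $T$, in the tradition of Aizenman and Grimmett [1]. Increasing $T$ helps a connection exactly when its pivotal paths have mean length greater than $2T$. We show that this mean is at least $(3-\varepsilon)T$. Theorem 3 rests on a separate comparison principle, given in Section 6.

## 2. Preliminaries

Put $\lambda=2du$ and $q=T/(T+1)$. A *path* $\gamma$ is a finite nearest-neighbour path with $|\gamma|\ge0$ steps. We often identify it with its range. The killed walk from $x$ has law $P_x(\gamma)=(1-q)(q/2d)^{|\gamma|}$. The model is a Poisson process $\omega$, with law $\mathbb P$ and intensity
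$$\nu(\gamma)=\lambda(1-q)^2(q/2d)^{|\gamma|}.$$
This intensity is invariant under time reversal. If $\gamma$ is split at a visit to $x$ into two paths $\gamma^-,\gamma^+$ starting from $x$, then
$$\nu(\gamma)=\lambda P_x(\gamma^-)P_x(\gamma^+).\tag{2.1}$$
A *chain* is a finite sequence of paths in which consecutive paths intersect.

For finite $S$, let $\mathrm{Es}_S(x)$ be the probability that the killed walk from $x$ avoids $S$ at all positive times. Put $\mathrm{cap}(S)=\sum_{x\in S}\mathrm{Es}_S(x)$. Splitting at the first visit to $S$ gives
$$\nu(\gamma\cap S\ne\emptyset)=\lambda\,\mathrm{cap}(S).\tag{2.2}$$
Thus cap is monotone and subadditive. Also $|S|/(T+1)\le \mathrm{cap}(S)\le|S|$.

The same splitting gives the following fact.

**(L)** Under $\nu$ conditioned on meeting $S$, the length is stochastically dominated by a sum of two independent geometric variables on $\{0,1,\dots\}$, each of mean $T$.

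Indeed, the forward length is geometric and independent of the backward length. The backward length has a geometric law reweighted by a non-increasing avoidance probability.

Explore a cluster site by site. By (2.2) and (L), it is dominated by a branching process with mean $2\lambda T$. Hence
$$u_*(T)\ge \frac1{4dT}.\tag{2.3}$$

Let $p_n$ be the transition function of the unkilled walk. Put $g=\sum_{n\ge0}p_n$ and $\bar p_n=\max_xp_n(x)$. Decomposing at the last visit to $S$ gives
$$P_x(\text{the walk visits }S\text{ after time }r)\le \mathrm{cap}(S)\sum_{n>r}\bar p_n.\tag{2.4}$$
We also have
$$\eta_d:=\sum_{n\ge1}n\,\bar p_n\longrightarrow0\qquad(d\to\infty).\tag{2.5}$$
To see this, note that $\bar p_n\le1/(2d)$ for $n\ge1$. For $d\ge5$, summing the coordinates within five groups of nearly equal size gives a uniformly elliptic symmetric walk on $\mathbb Z^5$. So $\bar p_n\le Cn^{-5/2}$ uniformly in $d\ge5$, and dominated convergence applies.

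We use the Mecke formula, the Harris inequality, and Russo's formula for Poisson processes [12]. For an increasing event $E$ depending on a part of the process with finite intensity, Russo's formula reads
$$\frac{d}{ds}\mathbb P_s(E)=\int \mathbb P_s(\omega\notin E,\ \omega+\delta_\gamma\in E)\,\dot\nu_s(d\gamma).\tag{2.6}$$
Here that part of the intensity $\nu_s$ is assumed continuously differentiable in total variation.

Finally, we use the following known results.

**(A)** [5, Theorem 1] For $d\ge3$, $u_*$ is continuous on $(0,\infty)$.

**(B)** [2, 10] Let $X$ be an unkilled walk, and let $\mathrm{cap}_\infty$ be the capacity defined without killing. For $d\ge4$,
$$E\,\mathrm{cap}_\infty(X[0,n])\sim n\,\kappa_d(n).$$
Here $\kappa_4(n)=\pi^2/(8\log n)$, and $\kappa_d(n)$ is a positive constant for $d\ge5$.

**(C)** [3, main theorem] For $d\ge4$, $\ 4d\,T\kappa_d(T)\,u_*(T)\to1$ as $T\to\infty$. (The intensity parameter of [3] is our $\lambda$.)

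## 3. The threshold in high dimensions

We need a version of (C) that is uniform in $T$. As in [3], the proof follows Penrose's block construction for spread-out percolation [14].

**Proposition 4.** As $d\to\infty$, $\ 4dT\,u_*(T)\to1$ uniformly in $T\ge1/2$.

*Proof.* Fix $\varepsilon>0$ and let $\lambda=(1+\varepsilon)/(2T)$. By (2.3), it suffices to prove percolation for large $d$. No constant in this proof depends on $d$ or $T$. Define the projection
$$\pi(x)=T^{-1/2}\Big(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\Big)\in\mathbb R^2 .$$

**A branching random walk.** A particle at $x$ emits a Poisson$(\lambda)$ number of pairs of independent killed walks from $x$. A pair is *short* if both walks have at most $KT$ steps and stay within projected distance $K$ of $x$. Each positive time of each walk in a short pair gives one child, placed at the position of the walk.

Without the restriction to short pairs, the mean measure of the projected displacements has mass $1+\varepsilon$. Each coordinate has second moment at least $1/3$ and bounded fourth moment. A pair fails to be short with probability at most $C/K$. By Cauchy–Schwarz, we can therefore fix $K$ so that the restricted measure has mass at least $1+\varepsilon/2$ and coordinate second moments at least $1/4$. This measure is supported in the disc of radius $K$ and is invariant under both coordinate reflections.

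Let $D_z=\sqrt k\,(z+[0,1)^2)$ for $z\in\mathbb Z^2$. The central limit theorem holds uniformly over these measures. So for a large fixed $k$, a particle projecting into $D_z$ has in expectation at least $c(1+\varepsilon/2)^k\ge2$ descendants of generation $k$ in each adjacent square.

The number of children has second moment at most $CT$. Hence so does the number of descendants in $k$ generations. Start with $n=\lceil NT\rceil$ particles in $D_z$. The expected number of pairs emitted in $k$ generations is at most $CN$. By the Markov and Chebyshev inequalities, both of the following hold with probability at least $1-C/N$:

- at most $N^2$ short pairs are emitted;
- generation $k$ has at least $n$ particles in each of $D_{z+(1,0)}$ and $D_{z+(0,1)}$.

Fix $N$ so that $1-C/N$ exceeds the threshold of oriented site percolation on $\mathbb Z_+^2$. From now on constants may depend on $N$.

**Embedding in the model.** Place $n$ initial particles in $\pi^{-1}(0)$, so far apart that $\sum_{y\ne y'}g(y-y')\le\sqrt{\eta_d}\,T$. Give them to $z=0$. Treat the points $z\in\mathbb Z^2_+$ in order of $z_1+z_2$. If $z$ has received $n$ particles, run $k$ generations from them, processing one particle and one pair at a time.

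Suppose a particle is processed at a site $x$ that has not been processed before. *Keep* those of its pairs in which both walks avoid all previously processed sites and the first walk does not return to $x$. By (2.1), the kept pairs have exactly the law of the unrevealed paths of $\omega$ through $x$, and we identify them with those paths. If $x$ has been processed before, keep no pairs.

Call a short pair *crowded* if $\sum_{y,y'}g(y-y')>\sqrt{\eta_d}\,T$. Here $y$ runs over the children of the pair. The particle $y'$ runs over its other children and over all existing particles within projected distance $2K$ of the parent.

Abort the run, creating no further children in it, as soon as a short pair is crowded, is not kept, or exceeds the limit of $N^2$ short pairs. The run *succeeds* if it is not aborted and generation $k$ contains $n$ particles in each of the two successor squares. These particles are then passed to any successor that has none. Every created particle is connected in $\omega$ to an initial particle.

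**Abortion is unlikely.** The particles created by the run at $z$ stay within projected distance $kK$ of $D_z$. So any region of bounded projected diameter receives children from at most $C$ pairs, and contains at most $CT$ particles.

For a walk $X$ and any fixed site $y'$, we have $E\sum_{i\ge1}g(X_i-y')\le\eta_d$. By the Markov property, the sum defining crowdedness thus has conditional mean at most $C\eta_dT$. A run therefore produces a crowded pair with probability at most $C\sqrt{\eta_d}$.

When a particle $y$ is processed, the conditional expected number of its short pairs that are not kept is at most
$$2\lambda\Big(\eta_d+\sum_{y'}g(y-y')\Big).$$
The sum is over the other existing particles within projected distance $K$. This bound also covers an already processed site, because $g(0)\ge1$.

Each term $g(y-y')$ was counted in the crowdedness test when the later of $y,y'$ was created, unless both are initial particles. The sum of these bounds over a run is therefore always at most $C\lambda(\eta_d+\sqrt{\eta_d})T\le C\sqrt{\eta_d}$.

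By (2.5), for large $d$ each run succeeds, given the past, with probability at least a fixed number above the oriented threshold. So infinitely many runs succeed with positive probability. On that event some initial site lies in an infinite cluster. ∎

## 4. Pivotal paths and the proof of Theorem 1

Fix $R\ge1$ and put $\Delta=\mathbb Z^d\setminus[-R,R]^d$. Let $E$ be the event that $0$ is connected to $\Delta$, and put $\theta=\mathbb P(E)$. Let $A(\omega)\ni0$ and $B(\omega)\supset\Delta$ be the sets of sites connected to $0$ and to $\Delta$. They are disjoint when $\omega\notin E$.

Define a probability measure on pairs $(\omega,\gamma)$ by
$$\mathbb Q(d\omega,\gamma)=I^{-1}\,\mathbb P(d\omega)\,\nu(\gamma)\,\mathbf 1\{\omega\notin E,\ \gamma\text{ meets }A\text{ and }B\}.$$
By (2.6), the normalising constant is $I=u\,\partial_u\theta$. We write $\mathbb Q[\cdot]$ for expectation. Since $(T+1)\,\partial_T\log\nu(\gamma)=|\gamma|/T-2$, formula (2.6) also gives
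$$(T+1)\,\partial_T\theta=\big(\mathbb Q[|\gamma|]/T-2\big)\,I.\tag{4.1}$$

A *crossing* of $\gamma$ is a time interval during which $\gamma$ goes from $A$ to $B$, or from $B$ to $A$, without visiting $A\cup B$ in between. Let $[\sigma,\tau]$ be the first crossing and let $\ell=\tau-\sigma\ge1$. Given $\omega$, the time $\tau$ is a stopping time, and $\mathbb Q$ places no condition on $\gamma$ after $\tau$. This gives:

**(M)** Under $\mathbb Q$, given $\omega$ and $\gamma[0,\tau]$, the rest of $\gamma$ is a killed walk from $\gamma_\tau$.

The measure $\mathbb Q$ is also invariant under reversal of $\gamma$.

**Proposition 5.** For every $\varepsilon\in(0,1)$ there is $M$ with the following property. If $d\ge4$, $d+T\ge M$, $u\le(1+1/M)u_*(T)$ and $I\ge M\theta$, then $\mathbb Q[|\gamma|]\ge(3-\varepsilon)T$.

*Proof of Theorem 1, given Proposition 5.* Suppose $d+T\ge M$ and $u\le(1+1/M)u_*(T)$. Then, for every $R$,
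$$(T+1)\,\partial_T\theta\ge(1-\varepsilon)\,u\,\partial_u\theta-3M\theta.\tag{4.2}$$
If $I\ge M\theta$, this follows from (4.1) and Proposition 5. Otherwise it holds because the left side is at least $-2I$.

Fix $T_1>0$ with $d+T_1\ge M$. By (A), there is $h>0$ such that
$$\big(1+\tfrac1{2M}\big)u_*(T_1)\le\big(1+\tfrac1M\big)u_*(T)\qquad\text{for }T\in[T_1,T_1+h].$$
Take $u_*(T_1)<v<(1+\frac1{2M})u_*(T_1)$, and on this interval follow the curve
$$u(T)=v\Big(\frac{T_1+1}{T+1}\Big)^{1-\varepsilon}.$$
By (4.2), $\frac{d}{dT}\theta\ge-3M\theta$ along the curve, uniformly in $R$. Since $\inf_R\theta>0$ at $T_1$, the model percolates along the whole curve.

Let $v\downarrow u_*(T_1)$. Then $f(T)=(T+1)^{1-\varepsilon}u_*(T)$ satisfies $f\le f(T_1)$ on $[T_1,T_1+h]$. A continuous function with this property at every $T_1$ is non-increasing. ∎

*Proof of Corollary 2.* Take $\varepsilon=1/2$. If $d\ge M$, then $u_*$ is strictly decreasing on $(0,\infty)$. If $d\ge4$ and $u<1/(4dM)$, then $u<u_*(T)$ for $T\le M$ by (2.3), and $u_*$ is strictly decreasing on $[M,\infty)$. In both cases $u_*(T)-u$ is positive before a single value of $T$ and negative after it. ∎

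## 5. Proof of Proposition 5

For $T\le1/2$, (M) gives $\mathbb Q[|\gamma|]\ge1+T\ge3T$. So if the proposition fails, there is a sequence of parameters $(d,T,u,R)$ with $d\ge4$, $T\ge1/2$ and
$$d+T\to\infty,\qquad u\le(1+o(1))u_*(T),\qquad \theta/I\to0,\qquad \mathbb Q[|\gamma|]\le(3-\varepsilon)T.\tag{5.1}$$
All limits in this section are along this sequence. Pass to a subsequence on which $T$ converges in $[1/2,\infty]$ and one of the following holds.

- **Fixed dimension:** $d$ is constant and $T\to\infty$. Put $\kappa=\kappa_d(T)$.
- **High dimension:** $d\to\infty$. Put $\kappa=1$.

In both cases $\kappa T\ge1/2$ eventually. By (C) or Proposition 4,
$$2\lambda\kappa T\le1+o(1).\tag{5.2}$$
By the bound $\bar p_n\le C_dn^{-d/2}$ or by (2.5), for every fixed $s>0$,
$$\kappa T\sum_{n>sT}\bar p_n\to0.\tag{5.3}$$

We will show that $\gamma$ typically has exactly one crossing, and that the parts before, during and after it each have mean length at least $(1-o(1))T$.

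### 5.1 Regular paths

For $0\le i\le|\gamma|$, put
$$Z_i(\gamma)=\mathbf 1\{\gamma[0,i)\cap\gamma[i,|\gamma|]=\emptyset\}\ \mathrm{Es}_{\gamma[0,i]}(\gamma_i).$$
Given $\zeta\ge0$, call $\gamma$ *regular* if both of the following hold:

- $\mathrm{cap}(S)\le\kappa\big((1+\zeta)|\gamma|+\zeta T\big)$ for every proper subset $S$ of its range;
- $\sum_{i\in J}Z_i(\gamma)\le\kappa\big((1+\zeta)|J|+\zeta T\big)$ for every interval $J\subset\{0,\dots,|\gamma|\}$.

By subadditivity, the whole range of a regular path satisfies the first bound with $1$ added. Let $\mathcal I$ be the set of irregular paths. In high dimension we take $\zeta=0$, and then $\mathcal I=\emptyset$.

**Lemma 6.** In fixed dimension one can choose $\zeta\to0$ so that eventually $\nu(\gamma\in\mathcal I,\ 0\in\gamma)\le\lambda T^{-5}$, and so that $\mathbb Q(\gamma\in\mathcal I)=o(\kappa)$.

*Proof.* Put $L=\log T$ and $b=\lfloor T/L^{10}\rfloor$. For three independent unkilled walks from $0$, let
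$$F=P\big(X^1[1,b]\cap(X^2[0,b]\cup X^3[0,b])=\emptyset,\ \ 0\notin X^3[1,b]\big).$$
We use the standard link between this probability and capacity (see [2]). Let $a=\lfloor b/L^2\rfloor$. Count each site of $X[0,a]$ at its last visit. This gives
$$\frac{E\,\mathrm{cap}_\infty(X[0,a])}{a+1}\ge F-(2a+1)\sum_{n>b}\bar p_n= F-O(L^{-2}).$$
By (B), $F\le(1+o(1))\kappa$.

Similarly, $\mathrm{cap}(\gamma)=\sum_iY_i(\gamma)$, where
$$Y_i(\gamma)=\mathbf 1\{\gamma_i\notin\gamma(i,|\gamma|]\}\,\mathrm{Es}_\gamma(\gamma_i).$$
For $b\le i\le|\gamma|-b$, both $Y_i$ and $Z_i$ can only increase when $\gamma$ is replaced by the window $\gamma[i-b,i+b]$.

For a simple random walk, each of the two window variables has mean at most $F+b/T$. For $Y_i$, take $X^1,X^2,X^3$ to be the escaping walk, the past and the future. For $Z_i$, take them to be the past, the future and the escaping walk. The term $b/T$ bounds the probability that the escaping walk is killed within $b$ steps.

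Under $P_0$, condition on a length $|\gamma|\le TL^2$. Split the indices into residue classes modulo $2b$. In each class there are at most $L^{12}$ window variables of each kind, and they are independent and lie in $[0,1]$. By Hoeffding's inequality, their sum over a given interval exceeds its mean by $L^{17/2}$ with probability at most $e^{-2L^5}$.

The resulting total error, including the $2b$ indices near the ends, is at most $2b(L^{17/2}+1)=o(\kappa T)$. A union bound over classes and intervals gives, for a suitable $\zeta\to0$,
$$P_0(\mathcal I')\le e^{-L^5},\qquad\text{where }\mathcal I'=\mathcal I\cap\{|\gamma|\le TL^2\}.$$
Also $P_0(|\gamma|>TL^2)\le e^{-L^2/2}$. For every translation-invariant set $\mathcal B$ of paths,
$$\nu(\gamma\in\mathcal B,\ 0\in\gamma)\le\lambda(1-q)\,E_0[|\gamma|+1;\ \mathcal B].\tag{5.4}$$
The first claim now follows by Cauchy–Schwarz.

For the second claim, (5.1) gives $\mathbb Q(|\gamma|>TL^2)\le3L^{-2}=o(\kappa)$. It remains to treat $\mathcal I'$. Let $0<|x-y|_1\le TL^2$ and put $r=|x-y|_1/\sqrt T$. By (5.4) and the Gaussian tail bound for the diameter of a walk,
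$$\nu(\gamma\in\mathcal I',\ x,y\in\gamma)\le\lambda T^C\min\{e^{-L^5},\,e^{-cr^2/L^2}\}.$$
The Gaussian lower bound for $p_n$, at a time $n=(r+1)T+O(1)$ of the right parity, gives
$$\nu(\gamma\text{ starts at }x\text{ and ends at }y)\ge\lambda T^{-C}e^{-Cr}.$$
Consider the cases $r\le L^4$ and $r>L^4$ separately. In both, the first quantity is eventually at most $1/T$ times the second, uniformly in $x,y$. Summing over $x\in A$ and $y\in B$ gives, for every $\omega\notin E$,
$$\nu(\gamma\in\mathcal I',\ \gamma\text{ meets }A\text{ and }B)\le T^{-1}\,\nu(\gamma\text{ meets }A\text{ and }B).$$
Hence $\mathbb Q(\gamma\in\mathcal I')\le1/T$. ∎

### 5.2 Unconditioned clusters are small

**Lemma 7.** For all $K,\delta>0$ there is $k$ such that the following eventually holds for every finite $S$ with $\mathrm{cap}(S)\le K\kappa T$. With $\mathbb P$-probability at least $1-\delta$, at most $k$ paths are connected to $S$, and their union has capacity at most $k\kappa T$.

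*Proof.* By (5.2) and monotonicity in $\lambda$, we may assume $2\lambda\kappa T\to1$.

Reveal the paths meeting $S$. Then take the revealed paths one at a time. From the range of each, delete one site through which it was discovered, and reveal the new paths meeting the remaining set $S'$. Given the past, these form a Poisson process with intensity at most $\nu$ restricted to the paths meeting $S'$.

By (2.2) and (L), until an irregular path is found, this exploration is dominated by the following marked Galton–Watson forest.

- The number of roots is Poisson$(K)$.
- Individuals carry independent marks $\xi$, distributed as the sum in (L). The mark bounds the length of the corresponding path.
- An individual with mark $\xi$ has a Poisson number of children with mean $\lambda\kappa((1+\zeta)\xi+\zeta T)$.

The variable $\xi/(2T)$ converges in law to a variable of mean one. So the offspring law converges to a mixed Poisson law of mean one, and the limiting forest is almost surely finite. Hence the size of the forest and the sum of its marks divided by $T$ are tight.

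In high dimension all paths are regular. In fixed dimension, a set of capacity $O(\kappa T)$ has $O(T^2)$ sites. By Lemma 6, a bounded number of exploration steps from such sets finds an irregular path with probability $o(1)$. The capacity bound then follows from regularity and subadditivity. ∎

### 5.3 The skeleton of a pivotal path

Given $(\omega,\gamma)$, put $\alpha_0=\beta_0=\gamma$. Let $\alpha_1,\dots,\alpha_m$ be a chain in $\omega$ from $\gamma$ to $0$ with the fewest paths, where $m=0$ if $0\in\gamma$. Define $\beta_1,\dots,\beta_{m'}$ in the same way from $\gamma$ to $\Delta$. Break ties by a fixed enumeration of chains. Set $\alpha_j=\emptyset$ for $j>m$, and likewise for $\beta_j$.

These two chains, together with $\gamma$, form the *skeleton*. Remove from $\omega$ one copy of each $\alpha_i$ and $\beta_i$ with $i\ge1$. Call the remaining paths *extra*.

**(D)** Under $\mathbb Q$, given the skeleton, the process of extra paths is stochastically dominated by $\mathbb P$.

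To prove this, note that prescribing the skeleton imposes three conditions: its two chains are present, no preferred chain is present, and $\omega\notin E$. The last two conditions are decreasing. Moreover, if $N$ is Poisson, the law of $N-1$ given $N\ge1$ has density proportional to $1/(n+1)$ with respect to the law of $N$. So the extra paths have a decreasing density with respect to $\mathbb P$, and (D) follows from the Harris inequality.

**Lemma 8.** For each fixed $j\ge0$, $\ \mathbb Q(\min(m,m')\le j)\to0$. Also, $\mathrm{cap}(\alpha_j)/(\kappa T)$ and $\mathrm{cap}(\beta_j)/(\kappa T)$ are tight under $\mathbb Q$.

*Proof.* We treat the $\alpha$-chain; the other is identical. By the Mecke formula,
$$\mathbb Q[f(\omega,\gamma)]=I^{-1}\,\mathbb E\sum_{\gamma\text{ pivotal in }\hat\omega}f(\hat\omega-\delta_\gamma,\gamma).\tag{5.5}$$
Here $\hat\omega$ has law $\mathbb P$, and $\gamma\in\hat\omega$ is *pivotal* if $\hat\omega\in E$ and $\hat\omega-\delta_\gamma\notin E$.

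A pivotal path lies on every shortest chain from $0$ to $\Delta$, always in the same position. Call this position its *rank*. Distinct pivotal paths have distinct ranks. The skeleton is a shortest chain in $\hat\omega=\omega+\delta_\gamma$, so $\gamma$ has rank $m+1$. Hence
$$\mathbb Q(m\le j)\le(j+1)\,\theta/I\to0.$$

We prove tightness by induction on $j$. The case $j=0$ follows from (5.1) and Lemma 6. Let $1\le j\le m$ and $U=\alpha_0\cup\dots\cup\alpha_{j-1}$. If $\mathrm{cap}(U)\le K\kappa T$, then by (D), (2.2) and (5.2), with conditional probability at least $e^{-K}$ no extra path meets $U$.

On that event $\alpha_j$ is pivotal in $\hat\omega$. Indeed, any chain from $0$ to $\Delta$ contains $\gamma$. Consider the first path of the chain that meets $U$. It is not one of $\alpha_0,\dots,\alpha_{j-1}$, since these do not contain $0$ and a predecessor would also meet $U$. So it precedes $\gamma$ and lies in $A$. It is not extra, so by minimality of $m$ it is $\alpha_j$. There is only one copy of $\alpha_j$, because a second would be an extra path meeting $U$.

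The rank of $\alpha_j$ is $m+1-j$, so $(\hat\omega,\alpha_j)$ determines $\gamma$. By (5.5), for every $K'>0$,
$$\mathbb Q\big(\mathrm{cap}(U)\le K\kappa T,\ \mathrm{cap}(\alpha_j)>K'\kappa T\big)\le e^{K}\,\mathbb Q\big(\mathrm{cap}(\gamma)>K'\kappa T\big).$$
Choosing first $K$ and then $K'$ large completes the induction. ∎

### 5.4 The first crossing is long

Let $\mathcal O$ be the event that $\gamma$ has exactly one crossing.

**Lemma 9.** For every fixed $s>0$,
$$\mathbb Q(\ell\le sT)\le\mathbb Q\big[\min(\ell/T,s);\ \mathcal O\big]+o(1).\tag{5.6}$$

*Proof.* We first show that for every integer $j\ge1$,
$$\mathbb Q\big(\ell=j,\ \gamma_\tau\notin\{0\}\cup\Delta\big)\le2\lambda\,\mathbb Q\big[Z_{\sigma+j}(\gamma);\ \mathcal O,\ \ell\ge j\big].\tag{5.7}$$
The idea is to splice $\gamma[0,\tau]$ onto the useful half of the path that it hits. We treat crossings from $A$ to $B$ on both sides of (5.7). The other direction is identical, and (5.7) is the sum of the two inequalities.

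Put $\chi=\gamma[0,\tau]$ and $y=\gamma_\tau\in B\setminus\Delta$. The first path $\beta$ of a shortest chain from $y$ to $\Delta$ contains $y$ and meets $B(\omega_0)$, where $\omega_0=\omega-\delta_\beta$. Bound the indicator of our event by the number of paths $\beta\in\omega$ with these two properties. Apply the Mecke formula to $\beta$, and sum over the continuation of $\gamma$ after $\tau$. The triple $(\omega_0,\chi,\beta)$ then has weight
$$I^{-1}\,\mathbb P(d\omega_0)\,\frac{\nu(\chi)}{1-q}\,\nu(\beta).$$

So far, all conditions on $\beta$ depend only on its range. For $\beta$ or for its reversal, the part from the first visit to $y$ onwards meets $B(\omega_0)$. At the cost of a factor $2$, assume this holds for $\beta$. Split $\beta$ at that visit into $\beta^-$ and $\beta^+$. Let $\Gamma$ be $\chi$ followed by $\beta^+$, and let $i=|\chi|$. By (2.1),
$$\frac{\nu(\chi)}{1-q}\,\nu(\beta)=\lambda\,\nu(\Gamma)\,P_y(\beta^-).$$

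Since $\beta\subset B(\omega)$, we have $A(\omega_0)=A(\omega)$ and $B(\omega_0)\subset B(\omega)$. Also $\chi[0,i)$ avoids $B(\omega)$. Therefore:

- $\Gamma[0,i)$ avoids $B(\omega_0)$ and last visits $A(\omega_0)$ at time $i-j$;
- $\Gamma[i,|\Gamma|]$ avoids $A(\omega_0)$, meets $B(\omega_0)$, and is disjoint from $\Gamma[0,i)$;
- $\beta^-$ avoids $\Gamma[0,i]$ at all positive times.

Thus $\omega_0\notin E$, and relative to $\omega_0$ the path $\Gamma$ has exactly one crossing. That crossing starts at time $i-j$ and has length at least $j$. In particular, $(\omega_0,\Gamma,j)$ determines $i$. The disjointness condition and the sum of $P_y(\beta^-)$ over admissible $\beta^-$ together contribute at most $Z_i(\Gamma)$. This proves (5.7).

By Lemma 8, $\mathbb Q(\gamma_\tau\in\{0\}\cup\Delta)\to0$. Summing (5.7) over $j\le sT$ and using regularity gives
$$\mathbb Q(\ell\le sT)\le 2\lambda\kappa\,\mathbb Q\big[(1+\zeta)\min(\ell,sT)+\zeta T;\ \mathcal O\big]+2\lambda sT\,\mathbb Q(\gamma\in\mathcal I)+o(1).$$
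Now apply (5.2) and Lemma 6. ∎

### 5.5 There is only one crossing

**Lemma 10.** $\mathbb Q(\mathcal O)\to1$.

*Proof.* Fix $\delta,s>0$. Let $\mathcal G_k$ be the event that $m,m'>k$ and that at most $k$ extra paths are connected to $\gamma$ through extra paths. By (D) and Lemmas 7 and 8, we can fix $k$ with $\limsup\mathbb Q(\mathcal G_k^c)\le\delta$.

Suppose $\mathcal G_k$ holds and $z\in\gamma\cap A$. A shortest chain in $\omega$ from $z$ to $0$ has at least $m>k$ paths. It therefore begins with $i\le k$ extra paths followed by some $\alpha_j$. Minimality of $m$ gives $j\le i+1$. So $z$ is joined to $\alpha_1$ by a chain of at most $2k+1$ paths, counting $\alpha_1$.

Consequently any two points of $\gamma\cap A$ are joined in $\omega$ by at most $r=4k+2$ paths. The same holds for $\gamma\cap B$.

Let $\mathcal N$ be the union of all chains in $\omega$ that start from $\gamma[0,\tau]$ and have at most $r$ paths. Since $\gamma[0,\tau]$ meets both $A$ and $B$,
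$$\gamma\cap(A\cup B)\subset\mathcal N\qquad\text{on }\mathcal G_k.\tag{5.8}$$

By minimality, such chains can use $\alpha_j$ or $\beta_j$ only for $j\le r$. So $\mathcal N$ is contained in the union of $S=\bigcup_{j=0}^{r}(\alpha_j\cup\beta_j)$ and the cluster of $S$ among the extra paths. By Lemma 8, (D) and Lemma 7, $\mathrm{cap}(\mathcal N)/(\kappa T)$ is tight.

The set $\mathcal N$ is determined by $\omega$ and $\gamma[0,\tau]$. Hence (M), (2.4) and (5.3) give
$$\mathbb Q(\gamma\text{ visits }\mathcal N\text{ after time }\tau+sT)\to0.\tag{5.9}$$

If $\mathcal O$ fails, the last crossing starts at or after time $\tau$. Then either it has length at most $sT$, or $\gamma$ visits $A\cup B$ after time $\tau+sT$. By reversal and (5.6), the first alternative has probability at most $s+o(1)$. By (5.8) and (5.9), the second has probability at most $\delta+o(1)$. Since $s$ and $\delta$ are arbitrary, the lemma follows. ∎

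### 5.6 Conclusion

By (M), the length of $\gamma$ after its first crossing is geometric, with mean $T$ and second moment at most $4T^2$. By reversal, so is the length before its last crossing. On $\mathcal O$, these two lengths and $\ell$ add up to $|\gamma|$. By Cauchy–Schwarz and Lemma 10,
$$\mathbb Q[|\gamma|]\ge(2-o(1))\,T+\mathbb Q[\ell;\ \mathcal O].$$
By (5.1) and Markov's inequality, $\mathbb Q(\ell\le sT)\ge1-3/s$. So (5.6) gives $\mathbb Q[\ell;\mathcal O]\ge(1-3/s-o(1))T$ for every fixed $s$. Therefore $\liminf\mathbb Q[|\gamma|]/T\ge3$, which contradicts (5.1). This proves Proposition 5. ∎

The high-dimensional case uses neither (B) nor (C). In particular, Corollary 2(1) does not depend on [3].

## 6. Dimension three

### 6.1 A comparison principle

Consider Poisson processes of subsets of a ground set, where two subsets are adjacent if they share an element. For an intensity $\mu$, write $\mu[A,B]$ for the mass of the subsets meeting both $A$ and $B$. The next lemma is in the spirit of Kuulasmaa's comparison by hitting probabilities [11].

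**Lemma 11.** Let $\mu_0,\mu_1$ be intensities. Let $E$ be the event that $S$ is connected to $S'$, and assume it depends on a family of subsets of finite $(\mu_0+\mu_1)$-mass. Let $A\supset S$ and $B\supset S'$ be the sets of elements connected to $S$ and to $S'$. Suppose that $\mu_0[A,B]\le\mu_1[A,B]$ for every configuration outside $E$ formed from subsets of the two processes. Then $\mathbb P_{\mu_0}(E)\le\mathbb P_{\mu_1}(E)$.

*Proof.* For $\mu_s=(1-s)\mu_0+s\mu_1$, formula (2.6) gives
$$\frac d{ds}\mathbb P_{\mu_s}(E)=\mathbb E_{\mu_s}\big[\mu_1[A,B]-\mu_0[A,B];\ E^c\big]\ge0.\qquad∎$$

In our applications all subsets are bounded, and each bounded region meets finitely many of them. We take $S$ to be a ball and $S'$ the exterior of a much larger ball. Letting the radii grow, we see that an inequality $\mu_0[A,B]\le K\mu_1[A,B]$ implies
$$v_c(\mu_1)\le K\,v_c(\mu_0).$$
Here $v_c(\mu)$ is the critical value of $v$ for unbounded clusters at intensity $v\mu$.

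Fix $t>0$. For $T\ge t$, put $N=\lfloor\sqrt{T/t}\rfloor$. Take the path intensity with $u=T^{-1/2}$, divide space by $N$ and time by $N^2$, and call the result $\nu_{T,t}$.

Let $\nu_{\infty,t}$ be the intensity of Brownian paths with covariance $I/3$, exponential lifetime of mean $t$, and starting density $6t^{-3/2}$. All these measures are invariant under reversal. By scaling,
$$v_c(\nu_{T,t})=v(T),\qquad\text{where }v(T)=\sqrt T\,u_*(T)\text{ for }T<\infty,\quad v(\infty)=v_B.$$
Below, "large $T$" includes $T=\infty$.

Identify $a\in\mathbb Z^3$ with the closed cube $a+[0,1]^3$. Let $V(\gamma)$ be the set of cubes met by $\gamma$, and let $\mu_{T,t}$ be the image of $\nu_{T,t}$ under $V$. Intersecting paths share a cube, so
$$v_c(\mu_{T,t})\le v(T).\tag{6.1}$$

### 6.2 Replacing paths by cubes costs little

**Lemma 12.** Let $0<\varepsilon<1/4$. If $t$ is large enough, then for all large $T$,
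$$v(T)\le(1-4\varepsilon)^{-2}\,v_c(\mu_{T,t}).$$

*Proof.* Let $H(\gamma)$ be the set of cubes $a\in V(\gamma)$ such that an independent killed path, from any starting point in $a$, hits $\gamma$ with probability at least $1-\varepsilon$. The set $H(\gamma)$ depends only on the range of $\gamma$ and increases with it. We claim that for large $t$,
$$P_y(a\in H(\gamma))\ge1-\varepsilon\qquad\text{for every starting point }y\in a.\tag{6.2}$$

This is the usual hittability argument (compare [13]). Ignore killing at first, and centre all balls at $y$. For $r\ge4$, consider the piece of $\gamma$ between its exits from the balls of radii $r$ and $2r$. With conditional probability at least $1/2$, it has capacity at least $cr$, in rescaled units and without killing. Indeed, for a small constant $c_0$, the piece lasts at least $c_0r^2$ with probability at least $3/4$. The energy bound for capacity and Markov's inequality then apply, because
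$$E\iint_{[0,c_0r^2]^2}\frac{ds\,ds'}{|X_s-X_{s'}|\vee N^{-1}}\le Cr^3,$$
where $N^{-1}=0$ in the Brownian case.

By the Green function estimates, there are constants $K\ge4$ and $c'>0$ with the following property. A second path, on leaving the ball of radius $r$, hits such a piece before leaving the ball of radius $Kr$ with probability at least $c'$.

Use the radii $K,K^2,\dots,K^J$. For large $J$, at least $J/4$ of the pieces have the stated capacity with probability at least $1-\varepsilon/2$, and $(1-c')^{J/4}\le\varepsilon/2$. Finally, take $t$ so large that killing before leaving the ball of radius $K^{J+1}$ has probability at most $\varepsilon/2$. This proves (6.2).

We use the following observation twice. Let $W$ be the set of paths meeting two closed sets $U_1,U_2$, one of which is bounded. For $i=1,2$, let $\mathcal P_i$ be an increasing property of the range that holds with probability at least $1-\varepsilon$ for a path started anywhere in $U_i$. Then
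$$\nu_{T,t}(W\cap\mathcal P_1\cap\mathcal P_2)\ge(1-4\varepsilon)\,\nu_{T,t}(W).\tag{6.3}$$
To prove this, apply the strong Markov property at the first visit to $U_2$ at or after the first visit to $U_1$. For every path in $W$, this time is finite for the path or for its reversal. Hence $\nu_{T,t}(W\setminus\mathcal P_2)\le2\varepsilon\,\nu_{T,t}(W)$. The same holds for $\mathcal P_1$.

Let $\mu^H$ be the image of $\nu_{T,t}$ under $H$. For sets of cubes $A,B$ with $A$ finite, (6.2) and (6.3) give $\mu^H[A,B]\ge(1-4\varepsilon)\,\mu_{T,t}[A,B]$. By Lemma 11,
$$v_c(\mu^H)\le(1-4\varepsilon)^{-1}v_c(\mu_{T,t}).$$

Next take as ground set the disjoint union of the points and the cubes. Let $\tilde\mu$ be the image of $\nu_{T,t}$ under $\gamma\mapsto\gamma\sqcup H(\gamma)$. Clearly $v_c(\tilde\mu)\le v_c(\mu^H)$.

We compare $\tilde\mu$ with $\nu_{T,t}$, taking $S$ and $S'$ to consist of points. In a mixed configuration, every cube of $A$ belongs to $H(\alpha)$ for some path $\alpha$ whose points lie in $A$. Let $U_1$ be the union of the points and cubes of $A$. From anywhere in $U_1$, a killed path therefore hits a point of $A$ with probability at least $1-\varepsilon$. Define $U_2$ from $B$ in the same way. By (6.3),
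$$\nu_{T,t}[A,B]\ge(1-4\varepsilon)\,\nu_{T,t}(W)\ge(1-4\varepsilon)\,\tilde\mu[A,B].$$
Lemma 11 gives $v(T)\le(1-4\varepsilon)^{-1}v_c(\tilde\mu)$, which completes the proof. ∎

### 6.3 Comparing two cube models

**Lemma 13.** Let $t<t'$ and $\varepsilon>0$, and put $K=(t'/t)^{5/2}$. For all large $T$ and $T'$,
$$v_c(\mu_{T',t'})\le(K+\varepsilon)\,v_c(\mu_{T,t}).$$

*Proof.* Write $\mu=\mu_{T,t}$ and $\mu'=\mu_{T',t'}$. These are translation-invariant measures on finite sets $F\subset\mathbb Z^3$. Distances below are Euclidean. Fix
$$\sqrt{6/t'}<m_0<m_1<m_2<\sqrt{6/t}.$$

**An upper bound for $\mu$.** For a unit vector $e$ and one step $X_1$ of simple random walk,
$$E\exp(m_2\,e\cdot X_1/N)=1+\frac{m_2^2}{6N^2}+O(N^{-4})\le 1/q$$
for large $T$. So $q^n\exp(m_2\,e\cdot X_n/N)$ is a supermartingale. Its Brownian analogue is one too, since $m_2^2/6<1/t$. Hence a rescaled killed path from $x$ meets the cube $b$ with probability at most $Ce^{-m_2|x-b|}$. It follows that $\mu(F\ni a)\le C$ and, by the strong Markov property,
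$$\mu(F\ni a,b)\le Ce^{-m_2|a-b|}.\tag{6.4}$$

**A lower bound for $\mu'$.** Put $w=\sqrt{2/(3t')}$, so that $1/(wt')+3w/2=\sqrt{6/t'}$. Let $|z-z'|\le L$, and start a killed Brownian path within $1/4$ of $z$. Consider the event that at time $L/w$ it is alive, is within $1/4$ of $z'$, and has stayed within distance $L^2$ of $z$. This event has probability at least
$$e^{-L/(wt')}\Big(cL^{-3/2}e^{-3w(L+1)^2/(2L)}-Ce^{-cL^3}\Big).$$
Fix $L$ so large that this exceeds $2e^{-m_0L}$. By Donsker's theorem and compactness, the same event for the rescaled walk has probability at least $e^{-m_0L}$ for all large $T'$, uniformly in the points.

For $a\ne b$, concatenate $n=\lceil|a-b|/L\rceil$ such events along the segment joining the centres of the two cubes. Then require the path to die before moving a further unit distance. The resulting path meets both cubes and has $|V(\gamma)|\le Cn$. Thus
$$\sum_{F\ni a,b}\frac{\mu'(F)}{|F|^2}\ge c\,n^{-2}e^{-m_0Ln}\ge c_1e^{-m_1|a-b|}.\tag{6.5}$$

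**The comparison.** Almost surely, a Brownian path enters the interior of every cube that it meets. So $V$ is locally constant at almost every Brownian path. Apply Donsker's theorem to starting points in a large ball, and the exponential hitting bound to the others. Since the space of finite sets $F$ is countable, $\mu_{T,t}\to\mu_{\infty,t}$ in total variation on $\{F\ni0\}$. The same holds for $t'$.

Under $\nu_{\infty,t}$, the starting point and lifetime $s$ have joint density $6t^{-5/2}e^{-s/t}$. Hence $\mu_{\infty,t}\le K\mu_{\infty,t'}$. The positive part $\rho=(\mu-K\mu')_+$ therefore satisfies $\rho(F\ni0)\to0$ as $T,T'\to\infty$.

Use this convergence for bounded $|a-b|$, and (6.4) for large $|a-b|$. For all large $T,T'$ and all $a\ne b$, we obtain
$$\rho(F\ni a,b)\le\varepsilon c_1e^{-m_1|a-b|}.$$
For disjoint sets of cubes $A,B$, (6.5) now gives
$$\rho[A,B]\le\sum_{a\in A,\,b\in B}\rho(F\ni a,b)\le\varepsilon\sum_F\mu'(F)\,\frac{|F\cap A|\,|F\cap B|}{|F|^2}\le\varepsilon\,\mu'[A,B].$$
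So $\mu[A,B]\le(K+\varepsilon)\,\mu'[A,B]$, and Lemma 11 applies. ∎

### 6.4 Proof of Theorem 3

Fix a small $\varepsilon>0$. Take $t$ large enough for Lemma 12, and put $t'=(1+\varepsilon)t$. Lemma 12 at $t'$, Lemma 13 and (6.1) give, for all large $T,T'\le\infty$,
$$v(T')\le\frac{(1+\varepsilon)^{5/2}+\varepsilon}{(1-4\varepsilon)^2}\;v(T).$$
Take first $T=\infty$ and then $T'=\infty$, and let $\varepsilon\to0$. This yields
$$\limsup_{T\to\infty}v(T)\le v_B\le\liminf_{T\to\infty}v(T).$$
By [8, Theorem 1], $\sqrt T\,u_*(T)$ is bounded away from $0$ and $\infty$ for large $T$, so $v_B\in(0,\infty)$.

Finally, (2.3) excludes percolation on any fixed bounded range of $T$ once $u$ is small. The asymptotic $u_*(T)\sim v_BT^{-1/2}$ therefore gives $T_c^\pm(u)\sim(v_B/u)^2$. ∎
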